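\documentclass[12pt,oneside]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\B{\mathcal{B}}
\def\K{\mathcal{K}}
\def\UC{C^*_u}
\def\eps{\varepsilon}
\let\tens\otimes
\DeclareMathOperator{\rank}{rank}

\title{Expanders and $K$-exactness of uniform Roe C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no expander has a $K$-exact uniform Roe C*-algebra. More
precisely, if $X$ is a coarse disjoint union of finite spaces and has bounded
geometry, then the inclusion of $\UC X$ into the Roe algebra of $X$ is
$K$-exact if and only if $X$ does not weakly contain an expander. For
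arbitrary spaces of bounded geometry, the same condition holds if and only if
all ghost projections are compact.
\end{abstract}

\maketitle

\section{Introduction}

Exactness of the uniform Roe C*-algebra $\UC X$ of a bounded geometry space
$X$ has a geometric description: by a theorem of Sako \cite{sako}, it is
equivalent to property A. The weaker notion of $K$-exactness, due to Ulgen
\cite{ulgen}, is less well understood. It follows from the K\"unneth formula
\cite{ceo}, which B\"onicke and Dell'Aiera \cite{bd} established for $\UC X$
when $X$ coarsely embeds into a Hilbert space, and also for a space that does
not. In the negative direction there is the following result.

\begin{thm}[\v Spakula \cite{spakula}]\label{thm:old}
Let $\mathcal L$ be an infinite family of finite index normal subgroups of a
finitely generated group $\Gamma$. If $\Gamma$ has property $(\tau)$ with
respect to $\{N_1\cap N_2\mid N_1,N_2\in\mathcal L\}$, then the uniform Roe
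C*-algebra of $\bigsqcup_{N\in\mathcal L}\Gamma/N$ is not $K$-exact.
\end{thm}

The intersections provide a spectral gap for tensor products of
representations of two different quotients. We remove this assumption, and
the group along with it, and we prove a converse.

Call a space \emph{sparse} if it is a coarse disjoint union of finite spaces.
Write $C^*X$ for the Roe algebra and $C^*_qX$ for the quasi-local algebra, so
that $\UC X\subset C^*X\subset C^*_qX$. We call an inclusion $A\subset A'$
$K$-exact if every failure of $K$-exactness of $A$ disappears in $A'$
(Definition~\ref{def:kex}).

\begin{thm}\label{thm:main}
Let $X$ be a sparse space with bounded geometry.
\begin{enumerate}
\item[(i)] If $X$ weakly contains an expander, then the inclusion
$\UC X\subset C^*_qX$ is not $K$-exact. Hence neither $\UC X$ nor any
C*-algebra between $\UC X$ and $C^*_qX$ is $K$-exact.
\item[(ii)] If $X$ does not weakly contain an expander, then the inclusion
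$\UC X\subset C^*X$ is $K$-exact.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:all}
If $X$ is the coarse disjoint union of any expander, then $\UC X$ is not
$K$-exact. In particular, property $(\tau)$ with respect to $\mathcal L$
suffices in Theorem~\ref{thm:old}.
\end{cor}

Part (ii) applies to spaces that admit no coarse embedding into a Hilbert
space, such as those of Arzhantseva--Tessera \cite{at} and Delabie--Khukhro
\cite{dk}. For spaces that need not be sparse we prove two further results.

\begin{thm}\label{thm:ghost}
For a space $X$ with bounded geometry, the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ weakly contains an expander;
\item[(b)] $\UC X$ contains a noncompact ghost projection;
\item[(c)] $C^*_qX$ contains a noncompact ghost projection;
\item[(d)] for some sparse $Y\subset X$, the inclusion $\UC Y\subset C^*Y$ is
not $K$-exact.
\end{enumerate}
\end{thm}

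\begin{prop}\label{prop:swindle}
Every space with bounded geometry embeds isometrically into a bounded
geometry space $X$ such that $K_*(\UC X\tens B)=0$ for all C*-algebras $B$.
In particular, $\UC X$ is $K$-exact.
\end{prop}

One would like to say that $\UC X$ is $K$-exact exactly when $X$ does not
weakly contain an expander. Proposition~\ref{prop:swindle} shows that this is
false for general $X$. For sparse $X$, Theorem~\ref{thm:main} gives one
implication in full, and the other only after passing to $C^*X$. We do not
know whether that passage can be avoided, since our proof uses matrices of
unbounded size.

The outline of the proof of (i) is that of \cite{spakula}, which builds on
\cite{wassermann,ozawa} and on Higson's rank homomorphism \cite{hls}. The new
step is to obtain the spectral gap from a random colouring. Hastings and
Harrow \cite{hh} made a related use of random phases, starting from the
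stronger hypothesis of a tensor product expander, and random labellings of
graphs are familiar from small cancellation theory \cite{osajda}.

The proof of (ii) uses almost flat Bott elements, as in \cite{yu,ky}. In
place of a coarse embedding we use a Euclidean metric which varies with the
point of the parameter space. We find it by a minimax argument, a tool which
also underlies Tessera's characterization of coarse embeddability
\cite{tessera}. A degree argument in the opposite direction, showing that
expanders obstruct Property (H), was recently given in \cite{propH}.

As for Theorem~\ref{thm:ghost}, ghost projections of block rank one were
related to asymptotic expanders and their measured versions in
\cite{klvz,lsz}. Li, Zhang and Zhu \cite{lzz} proved that ghost projections
in $C^*_qX$ are compact when $X$ is sparse and coarsely embeddable, and that
the converse fails.

\smallskip

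Section~\ref{sec:def} contains the definitions and a geometric lemma. The two
parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:i}
and~\ref{sec:ii}, and Section~\ref{sec:general} treats spaces that are not
sparse.

\section{Definitions}\label{sec:def}

\subsection{$K$-exactness}
All tensor products of C*-algebras are minimal.

\begin{defn}\label{def:kex}
An inclusion $A\subset A'$ of C*-algebras is \emph{$K$-exact} if, for every
ideal $J$ in a C*-algebra $B$ and $i=0,1$, the map
$K_i(A\tens B)\to K_i(A'\tens B)$ sends the kernel of
$K_i(A\tens B)\to K_i(A\tens(B/J))$ into the image of $K_i(A'\tens J)$. The
algebra $A$ is \emph{$K$-exact} if this holds with $A'=A$.
\end{defn}

For algebras this is Ulgen's definition. Clearly a composition of inclusions
is $K$-exact as soon as one of its factors is.

\subsection{Roe C*-algebras}
By a \emph{space} we mean a metric space $X$ with bounded geometry: for each
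$r$, the closed balls of radius $r$ have at most $D_r<\infty$ points. It is
\emph{sparse} if it is a disjoint union of finite \emph{blocks} $X_n$ with
$d(X_n,X\setminus X_n)\to\infty$.

Let $H=\ell^2\N$. For an operator $a$ on $\ell^2X$ or $\ell^2X\tens H$ we
write $a_{xy}$ for its matrix entries, and $1_S$ denotes multiplication by
the indicator function of $S\subset X$. The operator has \emph{propagation}
at most $r$ if $a_{xy}=0$ whenever $d(x,y)>r$. It is a \emph{ghost} if
$\|a_{xy}\|\to0$ as $(x,y)$ leaves the finite subsets of $X\times X$.

\begin{defn}
The algebra $\UC X$ is the norm closure of the bounded finite propagation
operators on $\ell^2X$. The algebra $C^*X$ is the norm closure of the bounded
finite propagation operators on $\ell^2X\tens H$ with compact entries. The
algebra $C^*_qX$ consists of the bounded operators $a$ on $\ell^2X\tens H$
such that all $1_xa$ and $a1_x$ are compact, and
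$\sup\{\|1_Ua1_{U'}\|\mid d(U,U')>r\}\to0$ as $r\to\infty$.
\end{defn}

We fix a rank one projection $E$ on $H$, and embed $\UC X$ into $C^*X$ by
$a\mapsto a\tens E$.

\subsection{Expanders and cuts}
For a set $U$ of vertices of a graph $W$, let $\partial_WU$ be the set of
edges joining $U$ to its complement. An \emph{expander} is a sequence of
finite graphs $W_n$ of uniformly bounded degree, with $|W_n|\to\infty$, for
which there is $c>0$ such that $|\partial_{W_n}U|\geq c|U|$ whenever
$|U|\leq|W_n|/2$. By Cheeger's inequality, the last condition says that the
graphs are connected and their Laplacians have a uniform spectral gap.

\begin{defn}
A space $X$ \emph{weakly contains an expander} if there are an expander
$(W_n)$, a number $R$, and maps $f_n:W_n\to X$ sending adjacent vertices to
points at distance at most $R$, such that $\max_x|f_n^{-1}(x)|/|W_n|\to0$.

It is \emph{cuttable} if for all $R,\eps>0$ there is $\eta>0$ with the
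following property. Whenever $\nu$ is a finitely supported probability
measure on $X$ with $\nu(x)\leq\eta$ for all $x$, its support has a partition
$Z_0,Z_1,\dots,Z_k$ with $\nu(Z_i)\leq\eps$ for all $i\geq0$, and
$d(Z_i,Z_j)>R$ for $1\leq i<j$.
\end{defn}

The \emph{$R$-graph} on a subset of $X$ joins distinct points at distance at
most $R$. The next lemma is a weighted form of the relation between expanders
and separators in \cite{hume}.

\begin{lem}\label{lem:cut}
For a space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ weakly contains an expander;
\item $X$ is not cuttable;
\item there are $R$ and finite sets $Y_n\subset X$, with
$d(Y_n,\bigcup_{m\neq n}Y_m)\geq n$, whose $R$-graphs form an expander.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (3) implies (1). Assume (1), with degrees at most $D$, and suppose
that $X$ is cuttable. Fix $\eps\leq1/2$. For large $n$, partition the support
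of the image under $f_n$ of the uniform measure on $W_n$. Every edge leaving
$f_n^{-1}(Z_i)$, $i\geq1$, ends in $f_n^{-1}(Z_0)$. Hence
$c(1-\eps)\leq D\eps$, which is false for small $\eps$. So (1) implies (2).

Now assume that (3) fails. We fix $R$, work with $R$-graphs, and put $D=D_R$.
We first show that for every $\delta>0$ there is $h(\delta)$ such that each
finite $S\subset X$ with $|S|\geq h(\delta)$ has a subset $U$ with
\begin{equation}\label{eq:bisect}
|S|/3\leq|U|\leq2|S|/3,\qquad|\partial_SU|\leq\delta|S|.
\end{equation}
Suppose that there are arbitrarily large $S$ without such a subset. Given a
finite $F\subset X$, take one with $D|F|\leq\delta|S|/2$ and put
$S'=S\setminus F$. Let $U\subset S'$ be maximal, possibly empty, with
$|U|<|S|/3$ and $|\partial_{S'}U|\leq\delta|U|/2$. Put $Y=S'\setminus U$. If
some $U'\subset Y$ had $|U'|\leq|Y|/2$ and $|\partial_YU'|<\delta|U'|/2$,
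then $U\cup U'$ would satisfy \eqref{eq:bisect}, the lower bound on its size
coming from maximality. So $Y$ expands with constant $\delta/2$. It avoids
$F$ and has at least $2|S|/3-|F|$ points. Choosing such sets one after
another gives (3), a contradiction.

Given $\eps\in(0,1)$, put $\theta=\eps/(3D)$, $L=\lceil3/\eps\rceil$ and
$M=\theta^{-L}$. Choose an integer $q$ with $M(2/3)^q\leq\eps$, and put
$\delta=\eps/(3qM)$ and $\eta=\eps/(3^qh(\delta))$. Let $\nu$ have atoms at
most $\eta$, and say that $x$ has level $j$ if
$\theta^{j+1}<\nu(x)\leq\theta^j$.

Discard every point whose level exceeds that of one of its neighbours by at
least two. These points have total mass at most $D\theta=\eps/3$. Also
discard the levels in the lightest residue class modulo $L$, which have mass
at most $\eps/3$. The remaining points fall into bands lying between
consecutive discarded levels. No edge joins different bands, and within a
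band the masses of points differ by a factor of at most $M$.

A band $T$ with $\nu(T)>\eps$ has more than $3^qh(\delta)$ points. Split it
by \eqref{eq:bisect}, split both parts, and so on, for $q$ rounds. This cuts
at most $q\delta|T|$ edges, and each resulting piece has mass at most
$M(2/3)^q\leq\eps$. Discard one end of each cut edge, at a cost of at most
$q\delta M\nu(T)=\eps\nu(T)/3$. Taking $Z_0$ to be the set of all discarded
points, we see that $X$ is cuttable.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(i)}\label{sec:i}

Take $R$ and $Y_n$ from Lemma~\ref{lem:cut}(3). Passing to a subsequence, we
may assume that $|Y_n|$ is strictly increasing and that each $Y_n$, being
connected, lies in a single block $X_{i(n)}$. Then $i(n)\to\infty$. Put
$Y=\bigcup_nY_n$ and
$$
B=\prod_n\B(\ell^2Y_n),\qquad J=\bigoplus_n\B(\ell^2Y_n).
$$

Let $k=2D_R$. The edges of the $R$-graphs on the sets $Y_n$ can be
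partitioned into $k-1$ matchings. Each matching defines an involution of $Y$,
which exchanges the ends of its edges. Together with the identity this gives
permutations $\sigma_1,\dots,\sigma_k$ preserving every $Y_n$. We regard them
as elements of $B$ and also, extended by zero, as elements of $\UC X$. On
$\ell^2Y_n$, the operator
$$
M=\frac1k\sum_{j=1}^k\sigma_j
$$
equals $1-\Delta_n/k$, where $\Delta_n$ is the Laplacian. So there is
$\lambda<1$, independent of $n$, such that its spectrum on the orthogonal
complement of the constants lies in $[0,\lambda]$.

For a colouring $\kappa:Y\to\{0,1\}$, define
$$
\Pi=\sum_{c=0}^11_{\kappa^{-1}(c)}\tens1_{\kappa^{-1}(c)},\qquad
T=\Pi\Bigl(\frac1k\sum_{j=1}^k\sigma_j\tens\sigma_j\Bigr)\Pi\in\UC X\tens B.
$$
This is a self-adjoint operator supported on $\ell^2(Y\times Y)$. It
describes two walkers who follow the same random instructions and are removed
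when their colours differ. It preserves each $\ell^2(Y_n\times Y_m)$, as well
as $\ell^2$ of the diagonal, where it acts as $M$. The theorem follows from
three claims, whose proofs come after their statements.

\begin{claim}\label{cl:gap}
After discarding finitely many $Y_n$, we can choose $\kappa$ so that the
restriction of $T$ to $\ell^2\{(x,y)\in Y\times Y\mid x\neq y\}$ has norm
less than $1$.
\end{claim}

This takes the place of the assumption on intersections in
Theorem~\ref{thm:old}. It shows that $1$ is isolated in the spectrum of $T$.
The corresponding spectral projection $e\in\UC X\tens B$ is the sum of the
rank one projections onto the vectors
$\sum_{y\in Y_n}\delta_y\tens\delta_y$.

\begin{claim}\label{cl:zero}
The image of $e$ in $\UC X\tens(B/J)$ is zero.
\end{claim}

\begin{claim}\label{cl:rank}
The class of $e$ in $K_0(C^*_qX\tens B)$ is not in the image of
$K_0(C^*_qX\tens J)$.
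\end{claim}

\begin{proof}[Proof of Claim \ref{cl:gap}]
Put $\mu=(1+\lambda)/2$ and choose $\alpha\in(0,1)$ with $k^{2\alpha}\mu<1$.
Fix $\theta$ and $\rho$ with
$$
\max(k^{2\alpha}\mu,\,2^{-\alpha/2})=\theta<\rho<1.
$$
Consider one index $n$, and write $N=|Y_n|$ and $L=\lceil\sqrt N\rceil$. We
may assume that $L/N\leq\mu-\lambda$. Let $x_0=x\in Y_n$ and
$x_i=\sigma_{j_i}x_{i-1}$, where $j_1,\dots,j_L$ are independent and uniform.

If $S\subset Y_n$ has at most $L$ points, then
$\|1_SM1_S\|\leq\lambda+|S|/N\leq\mu$. So the walk stays in $S$ with
probability at most
$\langle(1_SM1_S)^L\delta_x,1_S\rangle\leq\sqrt L\,\mu^L$. There are at most
$k^{2\alpha L}$ connected sets that contain $x$ and have at most $\alpha L$
points: going around a spanning tree shows that each is the set visited by
some word of length $\lfloor2\alpha L\rfloor$ in the $\sigma_j$. Hence the
walk visits at most $\alpha L$ points with probability at most
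$\sqrt L\,\theta^L$.

Now take $y_0=y\in Y_m$ with $m\leq n$ and $y\neq x$, and put
$y_i=\sigma_{j_i}y_{i-1}$. Then $x_i\neq y_i$ for all $i$. Let
$s_\kappa(x,y)$ be the probability that $\kappa(x_i)=\kappa(y_i)$ for all
$0\leq i\leq L$.

Choose the colours independently and uniformly. Fix a word for which the
$x_i$ take more than $\alpha L$ values. The graph formed by the edges
$\{x_i,y_i\}$ has more than $\alpha L$ vertices and no isolated ones, so it
contains a forest with more than $\alpha L/2$ edges. All its edges are
therefore monochromatic with probability at most $2^{-\alpha L/2}$.
Consequently
$$
\mathbb E_\kappa\,s_\kappa(x,y)\leq\sqrt L\,\theta^L+2^{-\alpha L/2}
\leq2N\theta^L.
$$

For the given $n$ there are at most $N^3$ pairs $(x,y)$ as above. By Markov's
inequality, the probability that one of them has $s_\kappa(x,y)>\rho^L$ is at
most $2N^4(\theta/\rho)^{\sqrt N}$. These bounds are summable over $n$. After
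discarding finitely many $Y_n$ their sum is less than $1$, so there is a
colouring with $s_\kappa(x,y)\leq\rho^L$ for all $n$ and all such pairs.

On the off-diagonal part of $Y_n\times Y_m$, the matrix $T^L$ is symmetric
and has nonnegative entries, and its row sums are the numbers
$s_\kappa(x,y)$. By the Schur test $T^L$ has norm at most $\rho^L$ there, so
$T$ has norm at most $\rho$. The case $m>n$ follows by exchanging the two
coordinates.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:zero}]
View $e$ as an $X$-by-$X$ matrix over $B$. Its entry $e_{xy}$ lies in
$\B(\ell^2Y_n)$ if $x,y\in Y_n$, and is zero otherwise. So all entries lie in
$J$. As the tensor product is spatial, an element of $\UC X\tens(B/J)$ whose
entries vanish is zero.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:rank}]
Let $z_n$ be the projection onto $\ell^2X_{i(n)}\tens H\tens\ell^2Y_n$, and
let $C_n$ be the algebra of compact operators on this space. For
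$a\in C^*_qX\tens B$ we have $z_naz_n\in C_n$ and $\|[a,z_n]\|\to0$. Indeed,
it is enough to check this on elementary tensors, where it follows from the
definition of $C^*_qX$ and sparseness. Thus $a\mapsto(z_naz_n)_n$ defines a
*-homomorphism
$$
\Psi:C^*_qX\tens B\to\prod_nC_n\Big/\bigoplus_nC_n,
$$
which vanishes on $C^*_qX\tens J$. The projection $\Psi(e)$ lifts to a
sequence of rank one projections. If $\Psi_*[e]$ were zero, the class of this
sequence would come from $K_0(\bigoplus_nC_n)$, and its ranks would
eventually vanish. So $\Psi_*[e]\neq0$.
\end{proof}

This proves (i). Corollary~\ref{cor:all} is a special case, because property
$(\tau)$ with respect to $\mathcal L$ means that the Cayley graphs of the
quotients form an expander.

\section{Proof of Theorem \ref{thm:main}(ii)}\label{sec:ii}

By Lemma~\ref{lem:cut}, $X$ is now cuttable. Again we state three claims. We
deduce the theorem from them, and then prove them.

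\begin{claim}\label{cl:metric}
For $r\geq1$ and $\tau\in(0,1)$ there is an integer $h$ with the following
property. Let $Z\subset X$ be finite, and let $V$ be the Euclidean space
$\R^Z$, with one extra coordinate if $|Z|$ is odd. Then there are positive
definite operators $A_t$ on $V$, depending continuously on $t\in V$, such
that the norms $\|v\|_t=|A_t^{1/2}v|$ satisfy:
\begin{enumerate}
\item[(a)] $\|v\|_t\geq\tau|v|$ and $\|\delta_x\|_t\leq5$, and
$\|\delta_x-\delta_y\|_t\leq2\tau$ whenever $d(x,y)\leq r$;
\item[(b)] the set $S_t=\{x\in Z\mid\|t-\delta_x\|_t\leq1\}$ has fewer than
$h$ points.
\end{enumerate}
\end{claim}

This is our substitute for a coarse embedding. The norm $\|\cdot\|_t$ only
has to separate most points from $t$, and not from each other. Bott
periodicity turns these norms into projections.

\begin{claim}\label{cl:proj}
For $r\geq1$ and $\eps\in(0,1)$ there is an integer $h$ with the following
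property. For every finite $Z\subset X$ there are projections $Q$ and
$P_s(x)$, for $s\in[0,1]$ and $x\in Z$, on a finite-dimensional Hilbert space
$H_Z$, such that:
\begin{enumerate}
\item[(a)] $\|P_s(x)-P_{s'}(y)\|\leq\eps$ if $d(x,y)\leq r$ and
$|s-s'|\leq\eps/50$;
\item[(b)] $P_0(x)$ does not depend on $x$, and its rank is $\rank Q+1$;
\item[(c)] for every Hilbert space $H'$ and $b\in\B(\ell^2Z\tens H')$,
$$
\|b(P_1-Q)\|\leq h\max_{x\in Z}\|b1_x\|+\eps\|b\|.
$$
Here $P_1=\bigoplus_xP_1(x)$, and all operators act on
$\ell^2Z\tens H_Z\tens H'$.
\end{enumerate}
\end{claim}

So $P_0$ and $Q$ differ by one in rank, while $P_1$ and $Q$ are almost
indistinguishable to an operator with small columns. The last claim supplies
such operators. Fix an ideal $J$ in a C*-algebra $B\subset\B(H')$ and an
approximate unit $(g_\omega)$ of $J$, and let $I$ be the kernel of
$\UC X\tens B\to\UC X\tens(B/J)$.

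\begin{claim}\label{cl:columns}
If $a\in I$, then $\sup_x\|(1-g_\omega)a1_x\|\to0$. Moreover, the block
diagonal part $a_0=\sum_n1_{X_n}a1_{X_n}$ satisfies $a-a_0\in\UC X\tens J$.
\end{claim}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
A class in $K_i(\UC X\tens B)$ that vanishes in $K_i(\UC X\tens(B/J))$ comes
from $K_i(I)$. Tensoring $B$ and $J$ with $C_0(\R)$ and a matrix algebra if
necessary, we may assume that $i=1$ and that the class is given by a unitary
$u=1+a$ with $a\in I$. Note that $\|a\|\leq2$. Put
$$
\mathcal Q=(C^*X\tens B)/(C^*X\tens J).
$$
By half-exactness of $K$-theory, it suffices to show that $u$ has trivial
class in $K_1(\mathcal Q)$.

Let $a$ act on $\ell^2X\tens H\tens H'$, trivially on the factor $H$. A
family $P=(P(x))_{x\in X}$ of finite rank projections on $H$ is an element of
$C^*X$, and we put
$$
w(P)=1+PaP=PuP+1-P.
$$
This lies in the unitization of $C^*X\tens B$. The constant family $E$ gives
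the image $w(E)$ of $u$. If $\|[P,a]\|\leq1/2$, then $w(P)^*w(P)$ and
$w(P)w(P)^*$ are at least $3/4$, so $w(P)$ is invertible and
$\|w(P)^{-1}\|\leq2$. Two such elements at distance less than $1/2$ in
$\mathcal Q$ have the same class in $K_1(\mathcal Q)$.

Approximate $a$ within $1/8$ by a finite sum $\sum_ia_i\tens b_i$, where the
$a_i$ have propagation at most some $r\geq1$. If $\|P(x)-P(y)\|\leq\eps$
whenever $d(x,y)\leq r$, the Schur test gives
$$
\|[P,a]\|\leq\tfrac14+\eps D_r\sum_i\|a_i\|\,\|b_i\|.
$$
Fix $\eps\leq1/10$ so that the right side is at most $1/2$. Merging finitely
many blocks, we may assume that distinct blocks are more than $r$ apart.
Apply Claim~\ref{cl:proj} to each block $X_n$, and embed each $H_{X_n}$ into
$(1-E)H$. We obtain families $P_s$ and $Q$ on all of $X$, for which $w(P_s)$
and $w(Q)$ are invertible. We compare their classes in $K_1(\mathcal Q)$ in
three steps.

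First, Claim~\ref{cl:proj}(a) gives $\|w(P_s)-w(P_{s'})\|\leq4\eps<1/2$ for
$|s-s'|\leq\eps/50$. Hence $[w(P_0)]=[w(P_1)]$.

Second, Claim~\ref{cl:proj}(b) gives a partial isometry
$v=\bigoplus_n1_{X_n}\tens v_n\in C^*X$ with $v^*v=P_0$ and $vv^*=Q+E$. The
operators $v$, $Q$ and $E$ commute with $a_0$, and Claim~\ref{cl:columns}
lets us replace $a$ by $a_0$ when computing in $\mathcal Q$. There we get
$$
v(P_0aP_0)v^*=QaQ+EaE.
$$
Since $QE=0$, it follows that $[w(P_0)]=[w(Q)]+[w(E)]$.

Third, for every $\omega$, the norm of $a(P_1-Q)$ in $\mathcal Q$ is at most
$$
\|(1-g_\omega)a_0(P_1-Q)\|\leq h\sup_x\|(1-g_\omega)a1_x\|+2\eps,
$$
by Claim~\ref{cl:proj}(c) applied on each block. By Claim~\ref{cl:columns}
this norm is at most $2\eps$. The same holds for $a^*$. As
$$
w(P_1)-w(Q)=P_1a(P_1-Q)+(P_1-Q)aQ,
$$
the distance between $w(P_1)$ and $w(Q)$ in $\mathcal Q$ is at most $4\eps$.
Hence $[w(P_1)]=[w(Q)]$.

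The three identities give $[w(E)]=0$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:metric}]
Take $\eta$ from the definition of cuttability for $R=4r/\tau$ and
$\eps=1/4$, and let $h\geq1/\eta$. If $|Z|<h$, take $A_t=\tau^2$. Otherwise,
let $\mathcal N$ be the set of probability measures on $Z$ with atoms at most
$1/h$. Let $\mathcal C$ be the convex hull of the quadratic forms
$v\mapsto\langle f,v\rangle^2$, where $f:Z\to[0,4]$ satisfies
$|f(x)-f(y)|\leq\tau$ whenever $d(x,y)\leq r$. Both sets are nonempty,
compact and convex. For $t\in V$ consider the bilinear function
$$
\Phi_t(q,\nu)=\sum_{x\in Z}\nu(x)\,q(t-\delta_x),\qquad
q\in\mathcal C,\ \nu\in\mathcal N.
$$

Given $\nu\in\mathcal N$, group the pieces $Z_1,\dots,Z_k$ of its partition
into two sets $U$ and $U'$, each of measure at least $1/4$. Then
$d(U,U')>R$. The function $f=\min(4,\frac\tau rd(\cdot,U))$ defines a form
$q\in\mathcal C$, and it equals $0$ on $U$ and $4$ on $U'$. Therefore
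$$
\Phi_t(q,\nu)\geq\tfrac14\langle f,t\rangle^2
+\tfrac14(\langle f,t\rangle-4)^2\geq2.
$$
By von Neumann's minimax theorem, for each $t$ there is a single
$q\in\mathcal C$ with $\min_\nu\Phi_t(q,\nu)\geq2$.

The condition $\min_\nu\Phi_t(q,\nu)>1$ is open in $t$ and convex in $q$. A
partition of unity on $V$ thus gives a continuous map
$t\mapsto q_t\in\mathcal C$ with $\Phi_t(q_t,\nu)>1$ for all $t$ and $\nu$.
Put $\|v\|_t^2=q_t(v)+\tau^2|v|^2$. Then (a) is immediate. If $S_t$ contained
$h$ points, the uniform measure $\nu$ on them would give
$\Phi_t(q_t,\nu)\leq1$. This proves (b).
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:proj}]
Apply Claim~\ref{cl:metric} with $\tau=\eps/10$. We use two standard forms of
Bott periodicity for the even-dimensional space $V$. Write $V^+$ for its
one-point compactification and $\chi$ for the indicator function of
$[1/2,\infty)$.

\smallskip
(B1) \emph{There is a $2$-Lipschitz map $\beta$ from $V$ to the projections
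in some $M_l(\C)$, equal to a constant $\beta_\infty$ for $|v|\geq1$, such
that $[\beta]-[\beta_\infty]$ generates $K_0(C_0(V))$.}

Indeed, take anticommuting self-adjoint unitaries
$\gamma_0,\dots,\gamma_{\dim V}$ of size $l=2^{\dim V/2}$, and for
$|v|\leq1$ put
$$
\beta(v)=\tfrac12\Bigl(1+\cos(\pi|v|)\gamma_0
+\frac{\sin(\pi|v|)}{|v|}\sum_{i\geq1}v_i\gamma_i\Bigr).
$$

(B2) \emph{There are unital completely positive maps
$\varphi_j:C(V^+)\to M_{n_j}(\C)$, with
$\|\varphi_j(fg)-\varphi_j(f)\varphi_j(g)\|\to0$ for all $f,g$, with the
following property. If $p$ is a projection over $C(V^+)$ and
$[p]-[p(\infty)]$ generates $K_0(C_0(V))$, then
$\rank\chi(\varphi_j(p))-n_j\rank p(\infty)=\pm1$ for large $j$.}

For $V=\R^2$, take the Berezin--Toeplitz quantization of the sphere
\cite{bms}. It sends the coordinate functions to multiples of the spin
matrices, and so sends the Bott projection to a matrix with eigenspaces of
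dimensions $n_j+1$ and $n_j-1$; compare \cite{choi}. For $V=\R^{2m}$,
restrict the $m$-th tensor powers of these maps to
$C(V^+)\subset C(S^2)^{\tens m}$. The induced maps on $K_0$ are
multiplicative under tensor products, and a generator for $\R^{2m}$ is a
product of generators for $\R^2$.

\smallskip
Now define
$$
p_{s,x}(t)=\beta\bigl(A_t^{1/2}(t-s\delta_x)\bigr).
$$
Since $\|t-s\delta_x\|_t\geq\tau(|t|-1)$, this is a projection in
$M_l(C(V^+))$ with value $\beta_\infty$ at infinity. For $d(x,y)\leq r$,
Claim~\ref{cl:metric}(a) gives
\begin{equation}\label{eq:lip}
\|p_{s,x}-p_{s',y}\|\leq4\tau+10|s-s'|,
\end{equation}
and the term $4\tau$ is absent when $x=y$. So the $p_{s,x}$ form a compact
set. Put
$$
P_s(x)=\chi(\varphi_j(p_{s,x})),\qquad Q=\beta_\infty\tens1_{n_j},
$$
with $j$ so large that $\|P_s(x)-\varphi_j(p_{s,x})\|\leq\tau$ for all $s$
and $x$. Then (a) follows from \eqref{eq:lip}, as $6\tau+2\tau\leq\eps$.

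The projection $p_{0,x}$ does not depend on $x$. The map
$t\mapsto A_t^{1/2}t$ is properly homotopic to the identity along a straight
line, so $[p_{0,x}]-[\beta_\infty]$ is a generator. Increasing $j$, we get
$\rank P_0(x)-\rank Q=\pm1$ from (B2). If the sign is negative, replace all
the projections by their complements, which does not affect (a) or (c). This
gives (b).

For (c), put $p(t)=\bigoplus_xp_{1,x}(t)$. The difference $p(t)-\beta_\infty$
has norm at most $1$ and is supported on $S_t$. The map $\varphi_j$ is
completely contractive, and $b$ does not depend on $t$. Hence
$$
\|b(\varphi_j(p)-Q)\|\leq\sup_t\|b(p(t)-\beta_\infty)\|
\leq\sup_t\|b1_{S_t}\|\leq h\max_x\|b1_x\|.
$$
Replacing $\varphi_j(p)$ by $P_1$ adds at most $\tau\|b\|$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:columns}]
The entries $a_{xy}$ lie in $J$. We can approximate $a$ arbitrarily well by
finite sums $a'=\sum_ia_i\tens b_i$ in which the $a_i$ have finite
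propagation. The entries of such an $a'$ form a bounded subset of a
finite-dimensional space. So the entries of $a$ form a totally bounded subset
of $J$, and $(1-g_\omega)a_{yx}\to0$ uniformly in $x$ and $y$. If $a'$ has
propagation at most $r$, then
$$
\|(1-g_\omega)a1_x\|\leq\|a-a'\|+D_r\sup_y\|(1-g_\omega)a_{yx}\|,
$$
which gives the first assertion.

Since $X$ is sparse, $a'$ has only finitely many nonzero entries outside the
diagonal blocks. Taking the block diagonal part is contractive, so
$a-a_0\in\K(\ell^2X)\tens B$. Its entries lie in $J$, and therefore it lies
in $\K(\ell^2X)\tens J$.
\end{proof}

\section{Spaces that are not sparse}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:ghost}]
Assume (a) and take the sets $Y_n$ of Lemma~\ref{lem:cut}(3). Their union is
sparse, so Theorem~\ref{thm:main}(i) gives (d). The spectral projection at
$1$ of the operator $M$ from Section~\ref{sec:i} has infinite rank, and its
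only nonzero entries are $1/|Y_n|$ on $Y_n\times Y_n$. This gives (b).
Clearly (b) implies (c), and (d) implies (a) by Theorem~\ref{thm:main}(ii).

It remains to derive a contradiction when $X$ is cuttable and $p\in C^*_qX$
is a noncompact ghost projection. For finite $S\subset X$ put
$m(S)=\|1_Sp1_S\|=\|p1_Sp\|$. This function is subadditive, and
$m(\{x\})\to0$ as $x\to\infty$. Call $S$ \emph{heavy} if $m(S)\geq9/10$.
There are heavy sets outside every finite set $F$, because $p$ has infinite
rank and $1_Fp$ is compact.

Choose $r$ with $\|1_Up1_{U'}\|\leq1/100$ whenever $d(U,U')>r$. Write $S^+$
for the closed $r$-neighbourhood of $S$, and put $D=D_r$.

\smallskip
\emph{Step 1. If $m(S)\geq2/5$, then $S^+$ is heavy.} Take a unit vector
$\xi$ supported on $S$ with $\|p\xi\|^2\geq2/5$. The part of $p\xi$ outside
$S^+$ has norm at most $1/100$. So the unit vector $p\xi/\|p\xi\|$ in the
range of $p$ has more than $9/10$ of its mass on $S^+$.

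\smallskip
\emph{Step 2. There is a finite set $F$ such that every heavy
$S\subset X\setminus F$ contains a set $S'$ with $m(S')\geq2/5$ and
$|S'|\leq|S|/(2D^2)$.} Take $\eta$ from the definition of cuttability for
$R=r$ and $\eps=\min(10^{-4},1/(4D^2))$. Choose $F$ so that
$m(\{x\})\leq\eta/2$ outside $F$. Let $\xi$ be a unit eigenvector of
$1_Sp1_S$ with eigenvalue $m(S)$. Then
$\|\xi(x)\|^2\leq(10/9)^2m(\{x\})\leq\eta$ for $x\in S$, and $1/|S|\leq\eta$
by subadditivity. Partition $S$ into $Z_0,\dots,Z_k$ using the measure
$$
\nu(x)=\tfrac12\bigl(\|\xi(x)\|^2+1/|S|\bigr),\qquad x\in S,
$$
and put $\xi_i=1_{Z_i}\xi$. We have $\|\xi_0\|^2\leq2\eps$ and
$|Z_i|\leq2\eps|S|$.

For a uniformly random subset $\Lambda$ of $\{1,\dots,k\}$, put
$\xi_\Lambda=\sum_{i\in\Lambda}\xi_i$. Then
$$
\Bigl|\sum_{i\neq j,\ i,j\geq1}\langle p\xi_i,\xi_j\rangle\Bigr|
=4\,|\mathbb E\langle p\xi_\Lambda,\xi_{\Lambda^c}\rangle|\leq\frac2{100}.
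$$
It follows that
$\sum_{i\geq1}\langle p\xi_i,\xi_i\rangle\geq9/10-2\sqrt{2\eps}-2/100>2/5$.
Hence $m(Z_i)\geq2/5$ for some $i\geq1$, and we take $S'=Z_i$.

\smallskip
\emph{Step 3.} Put $F_0=F$ and $F_{j+1}=F_j^+$, so that $|F_j|\leq D^j|F|$.
Let $k_j$ be the least size of a heavy set disjoint from $F_j$. If a set
avoids $F_{j+1}$, then its $r$-neighbourhood avoids $F_j$. So Steps 1 and 2
give
$$
k_{j+1}\geq2Dk_j,\qquad\text{and hence}\qquad k_j\geq(2D)^j.
$$
Fix $j\geq1$ with $k_{j-1}>D^{j+3}|F|$, and a heavy set $S$ of size $k_j$
disjoint from $F_j$. One of $S\cap F_{j+2}$ and $S\setminus F_{j+2}$ has
$m\geq2/5$, so its $r$-neighbourhood is heavy. In the first case this gives
$k_{j-1}\leq D^{j+3}|F|$, and in the second $k_{j+1}\leq Dk_j$. Both are
impossible.
\end{proof}

The last proof is an Eilenberg swindle of the kind used by Block and
Weinberger \cite{bw}, repeated in infinitely many directions.

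\begin{proof}[Proof of Proposition \ref{prop:swindle}]
Regard the finite binary words as the vertices of a rooted tree. Let $W$ be
the set of sequences $(w_k)_{k\geq1}$ of such words, almost all empty, with
the metric $\sum_kk\,d(w_k,w_k')$. Given a space $Y$, the product
$X=Y\times W$ with the sum metric has bounded geometry and contains $Y$
isometrically.

Let $A_k\subset\UC X$ be the closure of the finite propagation operators that
do not change any coordinate $w_j$ with $j>k$. These algebras increase, and
their union is dense. It therefore suffices to show that each inclusion
$\iota:A_k\to A_{k+1}$ induces zero on $K_*(\cdot\tens B)$.

Let $V_0,V_1\in A_{k+1}$ be the isometries which append $0$ and $1$,
respectively, to the word $w_{k+1}$. Their ranges are orthogonal, and so are
the ranges of the isometries $V_1^jV_0$, $j\geq0$. The strongly convergent
sum
$$
\Phi(a)=\sum_{j\geq0}V_1^jV_0\,a\,(V_1^jV_0)^*
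$$
defines a *-homomorphism $A_k\to A_k\subset A_{k+1}$. Indeed, $a$ does not
change $w_{k+1}$, so $\Phi$ does not increase propagation. We have
$\Phi(a)=V_0aV_0^*+V_1\Phi(a)V_1^*$. Hence $\Phi_*=\iota_*+\Phi_*$ as maps
into $K_*(A_{k+1}\tens B)$, and $\iota_*=0$.
\end{proof}

\end{document}
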